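\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mye}{\mathsf{Mye}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{From Strategic Robustness to Exact Revenue Caps\\ in Repeated Auctions}
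\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidding algorithm is strategically robust if an auctioneer who faces it for $T$ rounds cannot earn much more than $T$ times Myerson's revenue. For $n$ bidders, $K$ positive bids and monotone auction formats, \citet{Zhao26} obtains regret $O(\sqrt{T\log K})$ and excess revenue $O(n\sqrt{T\log K})$. For one bidder in first-price auctions, \citet{CLWZ26} lower the excess to $O(1)$, with regret $O(\sqrt{T\log(KT)})$.

We remove both the excess and the monotonicity assumption. Any no-regret bidding algorithm can be modified so that the auctioneer's expected revenue is at most $T$ times Myerson's revenue, as long as bidding zero is free. For polynomially many bidders, the regret remains $O(\sqrt{T\log K})$. We determine the optimal worst-case regret under this exact cap for all $n$, $K$ and $T$. For $n\le 2^{\sqrt T}$ and $2\le K\le 2^T$ it is $\Theta\big(\sqrt{T(\log K+\log n/\log T)}\big)$. At the price of logarithmic factors in the regret, the exact cap also holds for bidders who do not know their value distributions.
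\end{abstract}

\section{Introduction}
Suppose that an auctioneer sells one item in each of $T$ rounds to $n$ bidders, whose values are drawn afresh from a product distribution $\D$. The bidders learn how to bid, and the auctioneer, who knows their algorithms, may redesign the auction in every round. \citet{BMSW18} discovered that low regret does not protect a bidder in this game. Against standard algorithms such as multiplicative weights update (MWU), the auctioneer can collect nearly the entire welfare. This led to the search for \emph{strategically robust} algorithms, which have low regret and hold her revenue to $\Mye(\D)\cdot T+o(T)$, where $\Mye(\D)$ is the revenue of Myerson's auction. We call the amount by which her expected revenue surpasses $\Mye(\D)\cdot T$ the \emph{excess}.

The strongest known guarantees build on the quantile formulation of \citet{KSS24}. \citet[Theorem~4.3]{Zhao26} gives a reduction from any no-regret algorithm, valid for all formats with monotone allocations and a free zero bid, whose excess is at most the sum of the bidders' regret bounds. With MWU and $K$ positive bids, the regret is $O(\sqrt{T\log K})$, which is optimal, and the excess is $O(n\sqrt{T\log K})$. \citet{CLWZ26} independently obtain such a reduction for one bidder in first-price auctions. In that setting they also achieve excess $O(1)$ with regret $O(\sqrt{T\log(KT)})$, and they handle unknown priors with regret and excess both $O(\sqrt{T\log(KT)})$.

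All of these bounds leave open that manipulation earns the auctioneer something, and Zhao's bound becomes vacuous once $n\ge\sqrt T$. We therefore ask:
\begin{quote}
How much regret must the bidders accept in order to make the excess zero?
\end{quote}
We answer this question up to a constant factor. In the informal statements below, $n\le2^{\sqrt T}$ and $2\le K\le 2^T$. The formal statements cover all parameters.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main} and Corollary~\ref{cor:tuned}]
Suppose that each bidder applies Algorithm~\ref{alg:meta} to an arbitrary no-regret bidding algorithm. Then the auctioneer's expected revenue is at most $\Mye(\D)\cdot T$, for any formats in which bidding zero is free. Each bidder's regret bound increases by $O\big(\sqrt{T(1+\log n/\log T)}\big)$.
\end{theorem}

A bidder needs to know only her own prior, the horizon and an upper bound on $n$. With MWU as the input, the regret is $O(\sqrt{T\log K})$ whenever $n\le T^{O(1)}$. For fixed $n$ the increase is $o(\sqrt T)$, so the exact cap does not even change the leading constant of the regret bound. One might hope that regret $O(\sqrt{T\log K})$ suffices for every $n$. We show that it does not, and that our dependence on $n$ is the right one.

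\begin{theorem}[Informal statement of Corollary~\ref{cor:tuned} and Theorem~\ref{thm:lower}]
The smallest regret that can be guaranteed together with zero excess is
\[
\Theta\Big(\sqrt{T\big(\log K+\log n/\log T\big)}\Big).
\]
The lower bound holds even if the formats are monotone and all bidders know $\D$.
\end{theorem}

Finally, the exact cap does not require any knowledge of the priors.

\begin{theorem}[Informal statement of Theorem~\ref{thm:priorfree}]
Bidders who know nothing about $\D$ can ensure zero excess with regret $O(\sqrt{T\log(nKT)})$ for monotone formats, and with regret $O(\sqrt{T\log(KT)}\log(nT))$ for arbitrary formats.
\end{theorem}

For one bidder, the first of these bounds matches the regret in the two last-mentioned results of \citet{CLWZ26}, while lowering the excess to zero.

\subsection{Technical overview}
\paragraph*{The analysis in \citet{Zhao26}.} Zhao composes the format of each round with the bidders' monotone strategies to obtain a truthful auxiliary auction. The difference between the actual revenue and the auxiliary revenue equals the bidders' total linearized regret against bidding zero. Monotonicity of the format is what makes the auxiliary auction truthful, and the factor $n$ comes from adding up $n$ regret bounds. \citet{CLWZ26} observe that regret against a single fixed strategy can be kept constant, at the cost of an additional $\log T$ under the square root in the regret against the others.

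\paragraph*{Our approach.} We leave the input algorithm unchanged and \emph{shade} its output. A bidder with \emph{odds} $o>0$ participates only if her value lies in the top $\frac{o}{1+o}$ fraction of her distribution, and she then submits bids with the same frequencies as the input algorithm. We show that the bids can be assigned to values so that, in every format,
\begin{equation}\label{eq:overview}
o\cdot(\text{utility lost by shading})\ \le\ \text{her virtual welfare}-\text{her payment}.
\end{equation}
The virtual values here are slightly reduced versions of Myerson's. The bidder starts with polynomially small odds and raises them exponentially, at a rate $\eta$, as she loses utility. By~\eqref{eq:overview}, the sum of all odds is a potential that drops whenever the revenue exceeds the virtual welfare.

This potential leaks about $\eta$ units of revenue per round through second-order terms. The usual remedy is to multiply the odds by $e^{-\Theta(\eta^2)}$ in each round, which gives regret $\sqrt{T\log(nT)}$. Our main observation is that a decay slower by a factor $L\approx\log(1/\eta)$ is enough. If the odds sum to more than $L$, the slower decay already pays for the leak. If they sum to less, then with probability at least $e^{-L}$ nobody participates, and we prove that this costs the auctioneer a comparable fraction of $\Mye(\D)$. The bidders never need to know which case they are in. The added regret is about $\log(nT)/\eta+\eta T/L$.

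\paragraph*{The lower bound.} Each regret guarantee forces a bidder to participate more after participation would have been profitable. The auctioneer exploits this by alternating free items with entry fees on nested groups of bidders. Meanwhile, she must sell the item at full price in almost every round. Arranging this costs her about $\log T$ times the regret bound, which is why $\log T$ also appears in the lower bound.

\subsection{Related work}
The manipulation result of \citet{BMSW18} was extended to several bidders by \citet{CWWZ23}. In general games, non-manipulability is tied to variants of swap regret \citep{DSS19,MMSS22,ACMMSS25}, and \citet{CFLW26} recently treated several learners at once. Those guarantees apply to far more games than ours, and they hold up to an error that grows with $T$. \citet{LC24} and \citet{ZMM25} study how far below the one-shot optimum a no-regret follower can hold a leader.

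We borrow several ideas. Favoring a default strategy by starting its competitor at a tiny weight goes back to \citet{EKMW08} and to the $(\A,\mathcal B)$-Prod algorithm of \citet{SNL14}. \citet{CLWZ26} introduced this idea to strategic robustness. Inequality~\eqref{eq:overview} is a halfspace condition in the sense of \citet{Bla56}. For unknown priors, we let each value imitate a lower one, as in \citet{BMSW18}. We also use the response-based approachability of \citet{BS15}, which \citet{AFFLS26} applied to swap regret.

\section{Preliminaries}
\subsection{Single-item auctions}
Bidder $i\in[n]$ has a value in $[0,1]$ drawn from a distribution $\D_i$ with continuous CDF $F_i$, and $\D:=\D_1\times\dots\times\D_n$. We let $\Mye(\D)\le1$ be the largest expected revenue of an incentive-compatible and individually rational auction.

The \emph{quantile} of a value $v$ is $q=1-F_i(v)$, so small quantiles correspond to high values. The quantile is uniform on $[0,1]$, and the value almost surely equals $v_i(q):=\sup\{z\in[0,1]:1-F_i(z)\ge q\}$. Let $\Phi_i$ be the least concave non-decreasing function on $[0,1]$ with $\Phi_i(q)\ge q\,v_i(q)$. Its derivative $\varphi_i$ is the positive part of the ironed virtual value. It is non-increasing, takes values in $[0,1]$, and satisfies
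\begin{equation}\label{eq:ironing}
\int_0^q\varphi_i=\Phi_i(q)\ge q\,v_i(q).
\end{equation}

\begin{lemma}[{\citealp{Mye81}; see \citealp[Chapter~3]{Har13}}]\label{lem:myerson}
If $q_1,\dots,q_n$ are independent and uniform on $[0,1]$, then $\Mye(\D)=\E[\max_i\varphi_i(q_i)]$.
\end{lemma}

Offering the item to bidder $i$ alone at price $1/T$ shows that
\begin{equation}\label{eq:posted}
\Pr[v_i\ge1/T]\le T\cdot\Mye(\D).
\end{equation}

\subsection{Repeated auction game with no-regret learners}
The bid set is $B:=\{0,\frac1K,\dots,1\}$ with $K\ge1$, and the horizon is $T\ge2$. A \emph{strategy} is a measurable map from values, or equivalently quantiles, to distributions over $B$. Round $t$ proceeds as follows.
\begin{enumerate}[(1)]
\item Each bidder $i$ chooses a strategy $s_i^{(t)}$.
\item Having seen these strategies and the history, the auctioneer chooses a \emph{format}. It maps each bid vector $\bb\in B^n$ to allocation probabilities $x_i^{(t)}(\bb)\ge0$ of sum at most one and to payments $p_i^{(t)}(\bb)\in[0,1]$.
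\item Values are drawn from $\D$, and the bidders independently draw their bids $\bb^{(t)}$.
\item The format is applied, and bidder $i$ observes her \emph{menu}, which is the pair of functions $x_i^{(t)}(\cdot,\bb_{-i}^{(t)})$ and $p_i^{(t)}(\cdot,\bb_{-i}^{(t)})$ on $B$.
\end{enumerate}

\begin{assumption}[Voluntary participation]\label{as:vp}
A bidder who bids zero pays nothing.
\end{assumption}

Assumption~\ref{as:vp} is in force throughout. Thus a menu is any pair $(x,p)\in[0,1]^B\times[0,1]^B$ with $p(0)=0$. We extend $x$ and $p$ linearly to distributions over $B$. A format is \emph{monotone} if each $x_i^{(t)}$ is non-decreasing in bidder $i$'s bid. Under the menu $(x,p)$, a strategy $s$ of bidder $i$ has payment and utility
\[
P(s):=\int_0^1p(s(q))\,dq,\qquad u(s):=\int_0^1v_i(q)\,x(s(q))\,dq-P(s).
\]
Writing $u_i^{(t)}$ for the utility under her menu in round $t$, her regret is
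\[
\Reg_i:=\sup_s\sum_{t\in[T]}\big(u_i^{(t)}(s)-u_i^{(t)}(s_i^{(t)})\big).
\]
A \emph{bidding algorithm} $\A$ maps past menus to a strategy. We let $\Reg_\A$ denote an upper bound on its regret over all sequences of menus. We let $\Rev$ denote the expected total payment of all bidders over all rounds.

\begin{definition}
The bidders' algorithms enforce the \emph{exact cap} if $\Rev\le\Mye(\D)\cdot T$ for every $\D$ and every adaptive, possibly randomized, auctioneer.
\end{definition}

\begin{claim}\label{cl:feasible}
Condition on steps (1) and (2) of round $t$ and on all earlier rounds. For any bounded functions $f_i\ge0$ on $[0,1]$,
\[
\E\Big[\sum_{i}\int_0^1f_i(q)\,x_i^{(t)}\big(s_i^{(t)}(q),\bb_{-i}^{(t)}\big)\,dq\Big]\le\E\big[\max_if_i(q_i)\big].
\]
\end{claim}
\begin{proof}
Bidder $i$'s quantile and bid are independent of $\bb_{-i}^{(t)}$. Hence the left side equals $\E[\sum_if_i(q_i)x_i^{(t)}(\bb^{(t)})]$, and the allocation probabilities sum to at most one.
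\end{proof}
The same independence shows that $\Rev$ is the expected sum, over $i$ and $t$, of the payments $P(s_i^{(t)})$ under the realized menus.

\subsection{Discussion on the model assumptions}
\paragraph*{Formats and feedback.} The timing, feedback and notion of regret are those of \citet{Zhao26}, but we do not assume monotone formats. Some form of Assumption~\ref{as:vp} is necessary, since otherwise the auctioneer could charge everybody regardless of the bids. Our algorithms use $n$. An upper bound suffices, because we can add fictitious bidders who always bid zero.

\paragraph*{Randomized strategies.} Zhao's strategies are deterministic functions of the value. With a known atomless prior, this is no restriction. By \citet{DWW51}, every strategy has a deterministic counterpart with the same $\Pr[\text{bid}=b]$ and $\E[v\cdot\one\{\text{bid}=b\}]$ for all $b$, and hence the same utility and payment under every menu. Private coins are really used only in Section~\ref{sec:priorfree}.

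\section{Shading in the quantile space}
This section proves~\eqref{eq:overview} and bounds the virtual welfare that appears in it. We drop the index $i$ when discussing a single bidder.

\begin{definition}
For $\kappa\in(0,1)$, let $Y$ be uniform on $[1,1/\kappa]$. The \emph{shaded virtual value} is $\varphi^\kappa(q):=\E[\varphi(qY)]$ for $q\le\kappa$, and $\varphi^\kappa(q):=0$ for $q>\kappa$. We also set $\varphi^0:=0$. Under a menu $(x,p)$, the shaded virtual welfare of a strategy $s$ is
\[
V^\kappa(s):=\int_0^1\varphi^\kappa(q)\,x(s(q))\,dq\in[0,\kappa].
\]
\end{definition}

\subsection{Shaded strategies}
\begin{lemma}\label{lem:shade}
For every strategy $w$ and every $\kappa\in(0,1)$, there is a strategy $s$ such that, for all menus simultaneously, $P(s)=\kappa P(w)$ and
\begin{equation}\label{eq:shade}
\frac{\kappa}{1-\kappa}\big(u(w)-u(s)\big)\le V^\kappa(s)-P(s).
\end{equation}
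\end{lemma}
We call such an $s$ a \emph{$\kappa$-shading} of $w$.

\begin{proof}
Put $\psi:=\kappa v+(1-\kappa)\varphi^\kappa$. For $a\in(0,1]$, Eq.~\eqref{eq:ironing} gives
\[
\int_0^{\kappa a}\varphi^\kappa=\E\Big[\frac{\Phi(\kappa aY)}{Y}\Big]\ge\kappa a\,\E[v(\kappa aY)]=\frac{\kappa}{1-\kappa}\int_{\kappa a}^av,
\]
because $\kappa aY$ is uniform on $[\kappa a,a]$. Therefore
\begin{equation}\label{eq:prefix}
\int_0^{\kappa a}\psi\ge\kappa\int_0^av\qquad\text{for all }a\in[0,1].
\end{equation}

Let $\pi_b$ be the probability that $w$ bids $b$. For an ordering $\tau$ of $B$, cut $[0,\kappa]$ from left to right into intervals of lengths $\kappa\pi_b$, in the order $\tau$. Let $s_\tau$ bid $b$ on the interval belonging to $b$, and bid zero on $(\kappa,1]$. Then $P(s_\tau)=\kappa P(w)$ for every menu. For $x\in[0,1]^B$, define
\[
G(\tau,x):=\int_0^\kappa\psi(q)\,x(s_\tau(q))\,dq-\kappa\int_0^1v(q)\,x(w(q))\,dq,
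\]
which is linear in $x$.

Suppose that $x$ is the indicator of a prefix $S$ of $\tau$, and let $a:=\sum_{b\in S}\pi_b$. The first integral is then $\int_0^{\kappa a}\psi$. The second is at most $\int_0^av$, since $v$ is non-increasing and $x(w(\cdot))$ is a $[0,1]$-valued function with integral $a$. So $G(\tau,x)\ge0$ by~\eqref{eq:prefix}. If $\tau$ sorts a general $x$ in non-increasing order, then $x$ is a non-negative combination of indicators of prefixes, and again $G(\tau,x)\ge0$.

Every $x$ is sorted by some $\tau$. By the minimax theorem, there is a distribution over orderings with $\E_\tau G(\tau,x)\ge0$ for all $x\in[0,1]^B$. Let $s$ be the corresponding mixture of the strategies $s_\tau$. Then $P(s)=\kappa P(w)$, and
\[
\kappa\int_0^1v\,x(w)\le\int_0^\kappa\psi\,x(s)\le\kappa\int_0^1v\,x(s)+(1-\kappa)V^\kappa(s).
\]
It follows that
\[
\kappa\big(u(w)-u(s)\big)\le(1-\kappa)V^\kappa(s)-\kappa P(w)+\kappa P(s)=(1-\kappa)\big(V^\kappa(s)-P(s)\big).\qedhere
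\]
\end{proof}

If the formats are monotone, listing the bids from highest to lowest sorts every relevant $x$, and no mixture is needed. The shading is then the quantile strategy of \citet{Zhao26} that gives each positive bid $b$ probability $\kappa\pi_b$.

\subsection{The revenue lost to shading}
\begin{lemma}\label{lem:slack}
For all $\kappa_1,\dots,\kappa_n\in[0,1)$,
\[
\E\big[\max_i\varphi_i^{\kappa_i}(q_i)\big]\le\Big(1-\frac12\prod_{i}(1-\kappa_i)\Big)\Mye(\D).
\]
\end{lemma}
\begin{proof}
For $\kappa_i>0$, let $Y_i$ be uniform on $[1,1/\kappa_i]$, independently of everything else. Restricted to the event $q_i\le\kappa_i$, the variable $q_iY_i$ has a density $f_i$ on $[0,1]$ of total mass $\kappa_i$, and
\[
f_i(z)=\E\big[Y_i^{-1}\one\{z\le\kappa_iY_i\}\big]\le\frac{\kappa_i\ln(1/\kappa_i)}{1-\kappa_i}\le\frac{1+\kappa_i}2.
\]
The last step is the inequality $a\le\sinh a$ at $a=\ln(1/\kappa_i)$. For $\kappa_i=0$ put $f_i:=0$. In both cases, $g_i:=(1-f_i)/(1-\kappa_i)$ is a probability density on $[0,1]$ with $g_i\ge\frac12$.

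Set $z_i:=q_iY_i$ if $q_i\le\kappa_i$, and otherwise draw $z_i$ independently from $g_i$. The variables $z_i$ are independent and uniform. Let $\mathcal E$ be the event that $q_i>\kappa_i$ for all $i$. By Lemma~\ref{lem:myerson},
\[
\Mye(\D)\ge\E\big[\max_i\varphi_i(z_i)\one\{q_i\le\kappa_i\}\big]+\Pr[\mathcal E]\cdot\E\big[\max_i\varphi_i(z_i)\mid\mathcal E\big].
\]
By Jensen's inequality over the $Y_i$, the first term is at least $\E[\max_i\varphi_i^{\kappa_i}(q_i)]$.

Conditioned on $\mathcal E$, the $z_i$ are independent with densities $g_i\ge\frac12$. We can thus generate them from independent uniform variables $z_i'$ and independent fair coins, so that $z_i=z_i'$ whenever coin $i$ shows heads. The coin of the first maximizer of $\varphi_i(z_i')$ shows heads with probability $\frac12$. Hence the conditional expectation is at least $\Mye(\D)/2$. Since $\Pr[\mathcal E]=\prod_i(1-\kappa_i)$, the lemma follows.
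\end{proof}

\section{From no-regret learning to the exact cap}
Algorithm~\ref{alg:meta} has one parameter, a step size $\eta\in[T^{-1/2},\frac1{20}]$ shared by all bidders. It determines
\begin{equation}\label{eq:parameters}
L:=n\big((6\eta)^{-1/n}-1\big)\ge\ln\frac1{6\eta}\ge1,\qquad\delta:=\frac{3\eta^2}{L}\le1.
\end{equation}

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}
\Input{A bidding algorithm $\A$, the prior $\D_i$, and $n,T,\eta$}
If $\E[v_i]\le2/T$, declare bidder $i$ \emph{inactive} and bid zero in every round\;
Otherwise, set $o_i^{(1)}\gets1/(4nT^2)$\;
\For{$t=1,\dots,T$}{
Obtain a strategy $w_i^{(t)}$ from $\A$, and set $\kappa_i^{(t)}\gets o_i^{(t)}/(1+o_i^{(t)})$\;
Play a $\kappa_i^{(t)}$-shading $s_i^{(t)}$ of $w_i^{(t)}$\;
Observe the menu and pass it to $\A$\;
$r_i^{(t)}\gets u_i^{(t)}(w_i^{(t)})-u_i^{(t)}(s_i^{(t)})$\;
$o_i^{(t+1)}\gets o_i^{(t)}\exp\big(\eta\,r_i^{(t)}-\delta\big)$\;
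}
\caption{\textsc{Shading with Decaying Odds}}\label{alg:meta}
\end{algorithm}

The regret guarantee does not depend on what the other bidders do.

\begin{proposition}\label{prop:regret}
For every sequence of menus, Algorithm~\ref{alg:meta} satisfies
\[
\Reg_i\le\Reg_\A+\frac{\ln(4nT^3)}{\eta}+\frac{3\eta T}{L}.
\]
\end{proposition}

Our main result states that the revenue even stays below the cap by a margin.

\begin{theorem}\label{thm:main}
If all bidders run Algorithm~\ref{alg:meta}, with arbitrary input algorithms, then for every $\D$ and every auctioneer,
\[
\Rev\le\Big(1-\frac\eta2\Big)\cdot\Mye(\D)\cdot T.
\]
\end{theorem}

Both statements follow from a one-round inequality for the odds.

\subsection{Main lemma}
Let $V_i^{(t)}$ and $P_i^{(t)}$ be the shaded virtual welfare (with parameter $\kappa_i^{(t)}$) and the payment of $s_i^{(t)}$ under bidder $i$'s menu in round $t$. For an inactive bidder, we set these quantities, her odds and $\kappa_i^{(t)}$ to zero.

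\begin{lemma}\label{lem:main}
For all $i$ and $t$,
\[
(1+\delta)\,o_i^{(t+1)}\le o_i^{(t)}+\eta(1+\eta)V_i^{(t)}-\eta(1-\eta)P_i^{(t)}.
\]
\end{lemma}
\begin{proof}
This is trivial for an inactive bidder. For an active one, drop the indices and put $z:=V-P$. Lemma~\ref{lem:shade} gives $r\le z/o$. Since $V,P\in[0,\kappa]$ and $\kappa\le o$, we have $|z|\le o$, and hence $z^2/o\le|z|\le V+P$. Using $e^a\le1+a+a^2$ for $|a|\le1$, the new odds $o'$ satisfy
\[
(1+\delta)o'\le e^\delta o'=o\,e^{\eta r}\le o\,e^{\eta z/o}\le o+\eta z+\frac{\eta^2z^2}{o}\le o+\eta(V-P)+\eta^2(V+P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regret}]
An inactive bidder has non-negative utility, and no strategy earns more than $T\E[v_i]\le2$, so the bound holds. For an active bidder, $\Reg_i\le\Reg_\A+\sum_tr_i^{(t)}$, and the update rule gives
\[
\eta\sum_tr_i^{(t)}=\ln\big(o_i^{(T+1)}/o_i^{(1)}\big)+\delta T.
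\]
By Lemma~\ref{lem:main}, the odds increase by at most $2\eta\le\frac1{10}$ per round. Thus $o_i^{(T+1)}\le T$, and the logarithm is at most $\ln(4nT^3)$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M:=\Mye(\D)$. If all bidders are inactive, the revenue is zero. Otherwise, some bidder has $2/T<\E[v_i]\le1/T+\Pr[v_i\ge1/T]$, and~\eqref{eq:posted} gives $M\ge T^{-2}$.

Let $O_t$, $V_t$ and $P_t$ be the sums over $i$ of $o_i^{(t)}$, $V_i^{(t)}$ and $P_i^{(t)}$. We have
\[
\sum_{t\in[T]}\big((1+\delta)O_{t+1}-O_t\big)\ge\delta\sum_{t\in[T]}O_t-(1+\delta)O_1.
\]
Summing Lemma~\ref{lem:main} over $i$ and $t$ and dividing by $\eta$ therefore yields
\begin{equation}\label{eq:potential}
(1-\eta)\sum_{t\in[T]}P_t\le\frac{(1+\delta)O_1}{\eta}+\sum_{t\in[T]}\Big((1+\eta)V_t-\frac{3\eta}{L}O_t\Big).
\end{equation}

Fix a round $t$, and let $\E_t$ denote expectation conditioned on everything before its values are drawn. This conditioning fixes the odds. By Claim~\ref{cl:feasible}, Lemma~\ref{lem:slack} and the AM--GM inequality,
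\[
\E\nolimits_t[V_t]\le\Big(1-\frac12\prod_i\frac1{1+o_i^{(t)}}\Big)M\le\Big(1-\frac12\Big(1+\frac{O_t}n\Big)^{-n}\Big)M.
\]
If $O_t\le L$, then $(1+O_t/n)^{-n}\ge6\eta$ by~\eqref{eq:parameters}, and so
\[
(1+\eta)\E\nolimits_t[V_t]\le(1+\eta)(1-3\eta)M\le(1-2\eta)M.
\]
If $O_t>L$, then, as $M\le1$,
\[
(1+\eta)\E\nolimits_t[V_t]-\frac{3\eta}LO_t\le(1+\eta)M-3\eta\le(1-2\eta)M.
\]
In both cases, the $t$-th summand on the right of~\eqref{eq:potential} has expectation at most $(1-2\eta)M$.

Finally, $O_1\le1/(4T^2)\le M/4$ and $\eta^2T\ge1$, so the first term on the right of~\eqref{eq:potential} is at most $\eta MT/2$. Taking expectations, we obtain
\[
(1-\eta)\Rev\le\Big(1-\frac{3\eta}2\Big)MT\le(1-\eta)\Big(1-\frac\eta2\Big)MT.\qedhere
\]
\end{proof}

\section{Instantiating the reduction with MWU}
We use the following standard guarantee \citep[Theorem~2.2]{CL06}. Given $N$ actions with rewards in $[-1,1]$, MWU plays each action with probability proportional to $\exp(\gamma\cdot\text{its past total reward})$. With $\gamma=\sqrt{2\ln N/T}$, its regret is at most $\sqrt{2T\ln N}$ at every time up to $T$.

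Running one copy over $B$ for each value $v$, with rewards $v\,x(b)-p(b)$, gives a bidding algorithm with $\Reg_\A\le\sqrt{2T\ln(K+1)}$ for arbitrary menus. This \emph{per-value MWU} is of the kind that \citet{BMSW18} showed to be manipulable. Define
\[
\Gamma(n,T):=\sqrt{\frac{T\ln(nT)}{\ln\big(2+T/\ln(nT)\big)}}.
\]
For $n\le2^{\sqrt T}$, we have $\Gamma(n,T)=\Theta\big(\sqrt{T(1+\ln n/\ln T)}\big)$.

\begin{corollary}\label{cor:tuned}
The exact cap can be enforced with $\Reg_i\le\Reg_\A+O(\Gamma(n,T))$ for any input $\A$. With per-value MWU, the regret is
\[
O\Big(\min\Big\{T,\ \sqrt{T\ln(K+1)}+\Gamma(n,T)\Big\}\Big).
\]
For fixed $n$, the term $O(\Gamma(n,T))$ can be replaced by $O(T^{n/(2n+1)}\ln T)=o(\sqrt T)$.
\end{corollary}
\begin{proof}
Let $\nu:=\ln(4nT^3)=\Theta(\ln(nT))$ and $y:=T/\nu$. If $y<10^6$, then $T=O(\Gamma(n,T))$, and all bidders can always bid zero. Otherwise, take $\eta:=\sqrt{\ln y/y}\in[T^{-1/2},\frac1{20}]$. Then $L\ge\ln\frac1{6\eta}\ge\frac14\ln y$, and Proposition~\ref{prop:regret} bounds the added regret by $13\sqrt{T\nu/\ln y}=O(\Gamma(n,T))$. Regret never exceeds $2T$, which accounts for the minimum. For fixed $n$ and large $T$, take $\eta:=T^{-n/(2n+1)}$ and use $L=\Theta(\eta^{-1/n})$.
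\end{proof}

A larger step size pushes the revenue further down. For example, with $n=1$ and $\eta=T^{-1/4}$, the added regret is $O(\sqrt T)$ and the revenue is at most $(T-\frac12T^{3/4})\cdot\Mye(\D)$.

\subsection{A matching lower bound}
\begin{theorem}\label{thm:lower}
Consider any algorithms for the $n$ bidders, which may depend on $\D$ and on all past bids and formats. Suppose that for every $\D$ and every auctioneer who uses monotone formats, $\Rev\le\Mye(\D)\cdot T$, and $\Reg_i\le R$ almost surely for all $i$. Then
\[
R=\Omega\Big(\min\Big\{T,\ \sqrt{T\ln(K+1)}+\Gamma(n,T)\Big\}\Big).
\]
\end{theorem}

The term involving $K$ is known \citep[Proposition~5.3]{Zhao26}. The term involving $n$ comes from the next lemma.

\begin{lemma}\label{lem:lower}
Let $T\ge128$, $n\ge T^8$ and $1\le R\le T$, and let every $\D_i$ be supported on $[1-\frac1T,1]$. Put
\[
H:=\lfloor R\rfloor+3,\qquad h:=\min\Big\{1,\frac{\ln n}{6H}\Big\},\qquad m:=\Big\lceil\log_2\frac{4e}h\Big\rceil.
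\]
Suppose that $\Reg_i\le R$ almost surely, for all $i$, against every auctioneer who uses monotone formats. Then one such auctioneer obtains
\[
\Rev\ge T+\frac{hT}{4e}-14mR.
\]
\end{lemma}
\begin{proof}
Note that $H\le4R$, $h\ge1/T$ and $m\le T\le n/2$. A bidder \emph{enters} if her bid is positive. Our formats depend only on who enters, and a bidder who stays out receives nothing and pays nothing. They are therefore monotone. Let $\alpha_i$ be the probability that bidder $i$ enters in the current round, which the auctioneer knows, and write $\alpha(J):=\sum_{i\in J}\alpha_i$.

\subsubsection*{Step 1: The auctioneer's strategy}
Call $m$ of the bidders \emph{buyers} and the others \emph{targets}. To \emph{sell} the item means to give it to the lowest-indexed entering buyer, if any, for a payment of $1$. The auctioneer keeps a stack, initially empty, of pairs $(J,c)$, where $J$ is a set of targets and $c\in[0,1]$. After she \emph{halts}, she never allocates or charges again. Until then, she applies in each round the first rule whose condition holds.
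\begin{enumerate}[(a)]
\item Some buyer has $\alpha_i<\frac12$. She picks one such buyer and gives her the item for free if she enters.
\item The stack is empty and the targets have total $\alpha$ at least $2T$. She charges $1$ to each entering target and halts.
\item The top pair is $(J,c)$ and $\alpha(J)\ge c+h$. She charges $1$ to each entering member of $J$, sells the item, and pops the stack.
\item Otherwise, let $J$ be the top set, or the set of all targets if the stack is empty. She chooses $J'\subseteq J$ as in Step~2, with $c':=\sum_{i\in J'}\frac{\alpha_i}{1-\alpha_i}\le1$. If exactly one member of $J'$ enters, that member gets the item for free. If not, the item is sold. If no member of $J'$ enters, she pushes $(J',c')$, and she halts if the stack now has height $H$.
\end{enumerate}

\subsubsection*{Step 2: The sets stay large}
Let $N:=|J|$. The set $J'$ consists of the $k$ members of $J$ with the smallest $\alpha_i$. If the stack is empty, take $k:=\lfloor N/(4T)\rfloor\ge n/(16T)$. Since $\alpha(J)<2T$, we get $\alpha(J')\le\frac12$, and hence $c'\le1$.

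If the stack is non-empty, then $\alpha(J)\le1+h$. Assume for now that $N\ge8T^2$, so that $Nh^2\ge8$, and take $k:=\lfloor N/(1+h)^2\rfloor\ge N/(1+h)^3$. Then $\alpha(J')\le1/(1+h)$. Moreover $N-k\ge Nh/2$, so every $i\in J'$ has
\[
\alpha_i\le\frac{1+h}{N-k}\le\frac4{Nh}\le\frac h2\le\frac h{1+h}.
\]
Thus $c'\le(1+h)\alpha(J')\le1$. By induction, every set on the stack has size at least
\[
\frac n{16T}\,e^{-3hH}\ge\frac{\sqrt n}{16T}\ge\frac{T^3}{16}\ge8T^2,
\]
which justifies the assumption.

\subsubsection*{Step 3: Consequences of low regret}
For bidder $i$, let $G_i$ be the sum over all rounds of $(1-\alpha_i)(x-p)$, where $x$ and $p$ are the allocation and payment that her menu assigns to entering. Her value is at least $1-\frac1T$, so comparing with the strategy that always enters gives $G_i\le\Reg_i+1\le R+1$ almost surely.

For a buyer, $G_i$ grows by more than $\frac12$ whenever rule (a) picks her, and it does not change otherwise. Hence rule (a) is used at most $2m(R+1)\le4mR$ times.

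Next, suppose that the stack reaches height $H$. Then rule (b) was never used. Let $J$ be the final top set. The sets on the stack are nested, so each $i\in J$ was pushed exactly $H$ more times than she was popped. A push of a set containing $i$ adds $1-\alpha_i$ to $G_i$, a pop of such a set subtracts at most $1$, and no other round decreases $G_i$. Every pushed set $J'$ has $\alpha(J')\le1$, and there are at most $T$ pushes. Consequently
\[
\sum_{i\in J}G_i\ge H|J|-T\ge(H-1)|J|,
\]
and some $i$ has $G_i\ge H-1>R+1$. So the height almost surely stays below $H$.

\subsubsection*{Step 4: The revenue}
Let $\Psi$ be the sum of $c+\frac h2$ over the pairs on the stack. Then $\Psi\le\frac32H\le6R$. Put $\beta:=1+\frac h{4e}\le2$. We bound the conditional expectation of a round's revenue plus its change in $\Psi$.

Under rules (c) and (d), some buyer enters with probability at least $1-2^{-m}\ge1-\frac h{4e}$. Under rule (c), the expectation is therefore at least
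\[
1-\frac h{4e}+\alpha(J)-\Big(c+\frac h2\Big)\ge\beta.
\]
Under rule (d), no member of $J'$ enters with probability $\rho:=\prod_{i\in J'}(1-\alpha_i)\ge e^{-c'}\ge1/e$, and exactly one enters with probability $\rho c'$. The expectation is at least
\[
1-\frac h{4e}-\rho c'+\rho\Big(c'+\frac h2\Big)\ge\beta.
\]
Under rule (a) it is zero. Under rule (b) it is at least $2T\ge\beta T$, which accounts for that round and all later ones. Summing over the rounds gives
\[
\Rev\ge\beta T-4\beta mR-6R\ge T+\frac{hT}{4e}-14mR.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first recall the argument for the term involving $K$. Let $\D_1$ be supported within $\varepsilon$ of $\frac12$. Give the item to bidder $1$ whenever her bid is positive, and let the payments for the $K$ positive bids be independent fair bits, redrawn in each round. Her expected total utility is at most $\varepsilon T$. The best constant bid earns at least $\frac12\max\{0,S_1,\dots,S_K\}-\varepsilon T$, where the $S_b$ are independent simple random walks of length $T$. Letting $\varepsilon\to0$, the standard estimate for this maximum gives $R=\Omega(\min\{T,\sqrt{T\ln(K+1)}\})$.

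In particular $R=\Omega(\sqrt T)$. This finishes the proof if $T<128$ or $n<T^8$, since then $\min\{T,\Gamma(n,T)\}=O(\sqrt T)$. In the remaining case we may assume $1\le R\le T$. Since $\Mye(\D)\le1$, Lemma~\ref{lem:lower} and the cap give $hT\le56e\,mR$. If $h=1$, then $m=4$ and $R=\Omega(T)$. If $h<1$, then $h\ge\ln n/(24R)\ge\ln n/(24T)$, so $m=O(\ln(2+T/\ln n))$ and
\[
R^2=\Omega\Big(\frac{T\ln n}{\ln(2+T/\ln n)}\Big)=\Omega\big(\Gamma(n,T)^2\big).\qedhere
\]
\end{proof}

\section{Unknown priors}\label{sec:priorfree}
Algorithm~\ref{alg:meta} needs $\D_i$ to compute quantiles. The algorithms in this section neither know nor estimate it.

\begin{theorem}\label{thm:priorfree}
There are bidding algorithms whose strategies depend only on $n$, $K$, $T$ and past menus, and which enforce the exact cap with regret
\begin{enumerate}[i.]
\item $O\big(\sqrt{T\ln(nKT)}\big)$ if the formats are monotone, and
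\item $O\big(\sqrt{T\ln(KT)}\cdot\ln(nT)\big)$ for arbitrary formats.
\end{enumerate}
Both regret bounds hold separately for every value $v\in[0,1]$.
\end{theorem}

Both algorithms round values to a grid and keep the payment of each grid value below a Myerson payment, up to a polynomially small total error. One round in which everybody bids zero pays for all the errors. In the first algorithm, each grid value copies the one below it and deviates to MWU with an adaptive probability. In the second, the actual play tracks best responses to a sequence of virtual menus, and each value participates only as much as its accumulated savings allow. The proof is in Appendix~\ref{app:priorfree}.

\section{Discussion}
With known priors, we have determined the regret needed to cap the revenue at $\Mye(\D)\cdot T$, and monotonicity of the formats does not affect the answer. Several questions remain. For unknown priors, Theorem~\ref{thm:priorfree} can be a logarithmic factor away from the lower bound, and we do not know the optimal rate. Theorem~\ref{thm:lower} concerns regret bounds that hold almost surely, as ours and Zhao's do. A bound required only in expectation might allow a milder dependence on $n$. For non-monotone formats, the shading is the solution of a finite zero-sum game, and we have not analyzed the time needed to find it. Finally, all our algorithms observe the whole menu, and we have not treated bandit feedback.

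\appendix
\section{Supplementary proofs}\label{app:priorfree}
\subsection{Common setup for Theorem~\ref{thm:priorfree}}
All bidders bid zero in round $1$, and sums over $t$ below range over $2,\dots,T$. A bidder with value $v$ acts as \emph{type} $j=\lfloor Tv\rfloor$, which has value $\theta_j:=j/T$. Type $0$ always bids zero, which is optimal at value $0$. Rounding and the first round add at most $2$ to the regret, so it suffices to bound the regret of each type $j\ge1$ at value $\theta_j$.

Fix a bidder. Let $(x_t,p_t)$ be her menu in round $t$, and let $A_t(j)$ and $P_t(j)$ be the allocation and payment of type $j$ under it. We write $\E_v$ for expectation over her value alone, with $q$ its quantile and $j$ its type. By~\eqref{eq:posted},
\begin{equation}\label{eq:types}
\E\nolimits_v[j]\le T\Pr[v\ge1/T]\le T^2\Mye(\D).
\end{equation}
For a non-decreasing $a:\{0,\dots,T\}\to[0,1]$, the Myerson payment is $\Pi_a(j):=\sum_{k=1}^j\theta_k(a(k)-a(k-1))$. Applying~\eqref{eq:ironing} at the quantile $\Pr[v\ge\theta_k]$ gives $\theta_k\Pr[v\ge\theta_k]\le\E_v[\varphi(q)\one\{j\ge k\}]$. Hence
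\begin{equation}\label{eq:myersonpayment}
\E\nolimits_v[\Pi_a(j)]\le\E\nolimits_v[\varphi(q)\,a(j)].
\end{equation}
We will show that, for every admissible sequence of menus,
\begin{equation}\label{eq:goal}
\sum_t\E\nolimits_v[P_t(j)]\le\sum_t\E\nolimits_v[\varphi(q)A_t(j)]+\frac{\Mye(\D)}n.
\end{equation}
Summing~\eqref{eq:goal} over the bidders and applying Claim~\ref{cl:feasible} and Lemma~\ref{lem:myerson} then gives $\Rev\le(T-1)\Mye(\D)+\Mye(\D)$, which is the exact cap.

\subsection{Proof of Theorem~\ref{thm:priorfree}-i}
We need the analysis of $(\A,\mathcal B)$-Prod \citep{SNL14}, which we include for completeness.

\begin{claim}\label{cl:prod}
Let $0<\eta\le\frac12$, and let $y_t\in[-1,1]$ be a sequence of length at most $T$. Starting from odds $o>0$, set $o_{t+1}=o_t(1+\eta y_t)$ and $\kappa_t=o_t/(1+o_t)$. Then
\[
\sum_t\kappa_ty_t\ge-\frac o\eta,\qquad\sum_t(1-\kappa_t)y_t\le\frac{\ln(1+1/o)}\eta+\eta T.
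\]
\end{claim}
\begin{proof}
Let $o^*$ be the final odds. Since $1+o_{t+1}=(1+o_t)(1+\eta\kappa_ty_t)$, we have $\eta\sum_t\kappa_ty_t\ge\ln\frac{1+o^*}{1+o}\ge-o$. Since $a\le\ln(1+a)+a^2$ for $a\ge-\frac12$, we also have $\eta\sum_ty_t\le\ln\frac{o^*}o+\eta^2T$. Subtracting the first bound from the second, and using $o^*\le1+o^*$, proves the claim.
\end{proof}

Put $\eta:=\sqrt{\ln(nT)/T}$. If $\eta>\frac12$, always bidding zero meets the regret bound, so assume $\eta\le\frac12$. Let $w_{j,t}$ be the distribution of per-value MWU at value $\theta_j$. Let $s_{0,t}$ be the zero bid, and let type $j\ge1$ play
\[
s_{j,t}:=(1-\kappa_{j,t})\,s_{j-1,t}+\kappa_{j,t}\,w_{j,t}.
\]
Here $\kappa_{j,t}$ is produced by Claim~\ref{cl:prod}, with initial odds $o:=\eta/(2nT^2)$ and
\[
y_{j,t}:=\tfrac12\Big[\big(\theta_jx_t(w_{j,t})-p_t(w_{j,t})\big)-\big(\theta_jx_t(s_{j-1,t})-p_t(s_{j-1,t})\big)\Big].
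\]

\subsubsection*{Regret}
Type $j$ earns $2\sum_t(1-\kappa_{j,t})y_{j,t}=O(\sqrt{T\ln(nT)})$ less than MWU, whose regret is at most $\sqrt{2T\ln(K+1)}$.

\subsubsection*{Revenue}
The ratio $w_{j,t}(b)/w_{j-1,t}(b)$ is proportional to $\exp\big(\frac\gamma T\sum_{\tau<t}x_\tau(b)\big)$, which is non-decreasing in $b$ because the formats are monotone. So $w_{j,t}$ stochastically dominates $w_{j-1,t}$. By induction on $j$, it also dominates $s_{j-1,t}$ and $s_{j,t}$, and $s_{j,t}$ dominates $s_{j-1,t}$. Thus $A_t$ is non-decreasing. By the definition of $s_{k,t}$,
\[
P_t(k)-P_t(k-1)=\theta_k\big(A_t(k)-A_t(k-1)\big)-2\kappa_{k,t}y_{k,t}.
\]
Summing over $k\le j$ and over $t$, and using Claim~\ref{cl:prod}, we get $\sum_tP_t(j)\le\sum_t\Pi_{A_t}(j)+j/(nT^2)$. Together with~\eqref{eq:types} and~\eqref{eq:myersonpayment}, this proves~\eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:priorfree}-ii}
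\subsubsection*{Step 1: Virtual menus}
This step is the method of \citet{BS15}, with MWU choosing the directions. For $W=(w_1,\dots,w_T)$, a list of distributions over $B$, and a menu $\mu=(x,p)$, let $g(W,\mu)\in[0,1]^d$ list the numbers $x(b),p(b)$ for $b\in B$ and $x(w_j),p(w_j)$ for $j\in[T]$. Here $d=2(K+1+T)$. Let $\mathrm{br}(\mu)$ list a utility-maximizing bid under $\mu$ for each $\theta_j$.

Run MWU over the $2d$ signed coordinate vectors, and let $\lambda_t\in\mathbb R^d$ be the mean of its distribution in round $t$. The function $\langle\lambda_t,g(W,\mu)\rangle$ is affine in each argument. So it has a saddle point $(W_t,\tilde\mu_t)$, with $W$ minimizing and $\mu$ maximizing. When the true menu $\mu_t$ is revealed, put
\[
e_t:=g(W_t,\mu_t)-g(\mathrm{br}(\tilde\mu_t),\tilde\mu_t),
\]
and reward each signed coordinate vector by its inner product with $e_t$. The saddle-point inequalities give $\langle\lambda_t,e_t\rangle\le0$. By the regret bound of MWU, every coordinate of every partial sum of the $e_t$ has absolute value at most $\Lambda:=\sqrt{2T\ln(2d)}$. We may assume $\Lambda\le T$, since otherwise always bidding zero meets the regret bound.

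Let $\tilde A_t(j)$, $\tilde P_t(j)$ and $\tilde U_t(j)$ be the allocation, payment and utility of type $j$'s best bid under $\tilde\mu_t$, and set them to zero for $j=0$. Then $\tilde U_t(j)\in[0,1]$, and $\tilde A_t$ is non-decreasing by the optimality of these bids.

\subsubsection*{Step 2: Participation}
Put $\varepsilon:=1/(4\Lambda nT^2)$. Type $j$ plays the $j$-th entry $w_{j,t}$ of $W_t$ with probability $\kappa_t(j)$, and bids zero otherwise. Starting from $C_1:=0$, we define
\[
\kappa_t(j):=\min\Big\{1,\ j\varepsilon+\frac{C_{t-1}(j)}{4\Lambda}\Big\},\qquad
C_t(j):=C_{t-1}(j)+\sum_{k=1}^j\big(\kappa_t(k)-\kappa_t(k-1)\big)\tilde U_t(k).
\]
By induction, $\kappa_t(j)$ and $C_t(j)$ are non-decreasing in both $t$ and $j$, and $\kappa_t(0)=0$. Summation by parts and Step~1 give
\begin{equation}\label{eq:abel}
\Big|\sum_t\kappa_t(j)\big(x_t(w_{j,t})-\tilde A_t(j)\big)\Big|\le2\Lambda\kappa_T(j),\qquad
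\Big|\sum_t\kappa_t(j)\big(p_t(w_{j,t})-\tilde P_t(j)\big)\Big|\le2\Lambda\kappa_T(j).
\end{equation}

\subsubsection*{Step 3: Revenue}
The function $a_t:=\kappa_t\tilde A_t$ is non-decreasing in the type. For $k\ge1$, optimality gives $\tilde U_t(k)\ge\theta_k\tilde A_t(k-1)-\tilde P_t(k-1)$, and hence
\[
\kappa_t(k)\tilde P_t(k)-\kappa_t(k-1)\tilde P_t(k-1)\le\theta_k\big(a_t(k)-a_t(k-1)\big)-\big(\kappa_t(k)-\kappa_t(k-1)\big)\tilde U_t(k).
\]
Sum this over $k\le j$ and over $t$. Since $P_t(j)=\kappa_t(j)p_t(w_{j,t})$ and $A_t(j)\ge\kappa_t(j)x_t(w_{j,t})$, Eq.~\eqref{eq:abel} yields
\[
\sum_tP_t(j)\le\sum_t\Pi_{a_t}(j)-C_T(j)+2\Lambda\kappa_T(j),\qquad\sum_ta_t(j)\le\sum_tA_t(j)+2\Lambda\kappa_T(j).
\]
By~\eqref{eq:myersonpayment} and $0\le\varphi\le1$,
\[
\sum_t\E\nolimits_v[P_t(j)]\le\sum_t\E\nolimits_v[\varphi(q)A_t(j)]+\E\nolimits_v\big[4\Lambda\kappa_T(j)-C_T(j)\big].
\]
The definition of $\kappa_T$ gives $4\Lambda\kappa_T(j)-C_T(j)\le4\Lambda\varepsilon j=j/(nT^2)$. Now~\eqref{eq:types} proves~\eqref{eq:goal}.

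\subsubsection*{Step 4: Regret}
Fix $j\ge1$. The rounds with $\kappa_t(j)<1$ form an initial segment. On this segment, the difference
\[
\kappa_t(j)-\kappa_t(j-1)=\varepsilon+\frac{C_{t-1}(j)-C_{t-1}(j-1)}{4\Lambda}
\]
starts at $\varepsilon$ and stays below $1$. From each round of the segment to the next, it is multiplied by $1+\tilde U_t(j)/(4\Lambda)\ge e^{\tilde U_t(j)/(8\Lambda)}$. Therefore
\[
\sum_t\big(1-\kappa_t(j)\big)\tilde U_t(j)\le8\Lambda\ln(1/\varepsilon)+1.
\]
Bidding zero has non-negative utility, so by~\eqref{eq:abel} type $j$ earns at least $\sum_t\kappa_t(j)\tilde U_t(j)-4\Lambda$. By Step~1, a fixed bid earns at most $2\Lambda$ more under the true menus than under the virtual ones, and hence at most $\sum_t\tilde U_t(j)+2\Lambda$. The regret of type $j$ is thus at most
\[
8\Lambda\ln(1/\varepsilon)+6\Lambda+1=O\big(\sqrt{T\ln(KT)}\cdot\ln(nT)\big),
\]
which completes the proof.\qed

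\end{document}
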